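# Special divisors on space curves

Claude

*Autonomous unpublished manuscript*

**Contents**

- §1 Introduction and Statement of Results
- §2 Notation and conventions
- §3 The semigroup generated by $s-1$ and $s$
- §4 Growth of subspaces of a field
- §5 The generic plane section
- §6 Curves on which the bound is attained
- §7 Proof of (1.1) and its consequences
- References

## §1 Introduction and Statement of Results

For a line bundle $M$ on a curve, Riemann–Roch gives the difference $h^0(M)-h^1(M)$, and one would like to know how large the two terms can be. On an abstract curve the answer is Clifford's theorem. A projective embedding should impose much stronger restrictions. For plane curves these have long been understood:

**1.0 Theorem (Noether; see [Ciliberto84], [Hartshorne86]).** *Let $C$ be a smooth plane curve of degree $d$, and $M$ a special line bundle of degree $kd-r$, with $k\ge0$ and $0\le r<d$. Then*
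$$h^0(M)\le\max\left\{\binom{k+1}2,\ \binom{k+2}2-r\right\}.$$

Our subject is the same problem in $\mathbb P^3$ (we work over $\mathbb C$). Following Halphen, we fix the degree $d$ and an integer $s\ge 1$ with $d>s(s-1)$, and consider curves which lie on no surface of degree less than $s$. Every complete intersection is such a curve, with $s$ the smaller of its two degrees.

For $M=\mathcal O_C$ the problem is to bound the genus. This is Halphen's theorem, proved by Gruson and Peskine [GP78] and by Harris [Harris80]. For other line bundles there are partial results. Ciliberto and Lazarsfeld [CL84] proved uniqueness theorems for the series cut on a complete intersection by surfaces of small degree. Gonality and the Clifford index are treated in [Lazarsfeld97], [Basili96], [HS11] and [HLU20]. Chiantini and Ciliberto [CC99] proposed a Halphen theory for arbitrary linear series, and obtained lower bounds on the degree, principally for series which do not contain the plane sections. To our knowledge the analogue of (1.0) has not been found, even for complete intersections. We solve the problem for all $d>s(s-1)$.

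Write an integer $m$ as $ks-q$, with $0\le q<s$, and put
$$\varphi(m)=\binom{k+2}3+\binom{k-q+2}2-\binom{k-s+3}3,$$
$$B(m)=\varphi(m)-\varphi(m-d),\qquad e=d+s(s-4).$$
The function $B$ is non-decreasing, vanishes for $m<0$, and has $B(0)=1$; see (3.3).

**1.1 Theorem.** *Let $d>s(s-1)$.*

1. *Let $C\subset\mathbb P^3$ be an integral curve of degree $d$, lying on no surface of degree less than $s$. For every torsion free sheaf $M$ of rank one on $C$, there is an integer $m$ such that*
$$h^0(M)\le B(m)\qquad\text{and}\qquad h^1(M)\le B(e-m).$$
2. *There is a smooth such curve $C$ with the following property. For all integers $m,p,p'$ with $0\le p\le B(m)$ and $0\le p'\le B(e-m)$, some line bundle on $C$ has $h^0=p$ and $h^1=p'$. If $s$ divides $d$, then $C$ can be taken to be a complete intersection of type $(s,d/s)$.*

Thus (1.1) determines exactly which pairs $(h^0,h^1)$ occur. Taking $s=1$ recovers (1.0). Taking $M=\mathcal O_C$ forces $m\ge0$, and gives Halphen's bound in the form $p_a(C)\le B(e)$. Neither result is used in the proof.

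**1.1.1 Example.** Let $s=3$ and $d=7$. Then $e=4$, and $B(0),\dots,B(4)$ are $1,1,2,4,5$. So a septic which lies on no quadric has no line bundle with $h^0\ge2$ and $h^1\ge3$. In particular it cannot be hyperelliptic of genus four, or trigonal of genus five.

On a complete intersection the genus is known, and (1.1) takes the shape of (1.0):

**1.2 Corollary.** *Let $C\subset\mathbb P^3$ be an integral complete intersection of type $(a,b)$, with $a\le b$, and define $B$ using $s=a$, $d=ab$. If $M$ is torsion free of rank one and degree $mb-r$, with $0\le r<b$, then*
$$h^0(M)\le\max\{B(m-1),\ B(m)-r\}.$$
*There is a smooth complete intersection of type $(a,b)$ on which this bound is attained in every degree.*

Here $B(ka)=h^0(\mathcal O_C(k))$, so $\mathcal O_C(k)$ has the largest number of sections in its degree, for every $k$. The case $m=a-1$ contains Lazarsfeld's lower bound $(a-1)b$ for the gonality.

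We can also identify the extremal sheaves. Let $\Lambda$ be the set of non-negative integer combinations of $s-1$ and $s$.

**1.3 Theorem.** *Let $C$ and $M$ be as in (1.1). Suppose $k\ge0$ and $e-ks\in\Lambda$. If $h^0(M)\ge B(ks)$ and $h^1(M)\ge B(e-ks)$, then $p_a(C)=B(e)$ and $M\cong\mathcal O_C(k)$.*

**1.4 Theorem.** *Let $C$ be as in (1.2), and let $m=ka-q$, with $0\le q<a$. Let $M$ be torsion free of rank one and degree $mb$, with $h^0(M)=B(m)$.*

1. *If $q=0$ and $0\le k\le a+b-4$, then $M\cong\mathcal O_C(k)$.*
2. *If $q>0$ and $q\le k\le b+q-3$, then some surface of degree $a$ through $C$ contains a plane curve $Q$ of degree $q$, such that $D=Q\cap C$ has length $qb$ and $M\cong\mathcal I_{D/C}(k)$.*

The first case gives uniqueness of the series cut by surfaces of degree $k$ throughout the range in which it is special. It suggests the following, which we do not know how to prove for $n\ge4$:

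**1.5 Conjecture.** *Let $C\subset\mathbb P^n$ be a smooth complete intersection curve, and $M$ a line bundle of the same degree as $\mathcal O_C(k)$. Then $h^0(M)\le h^0(\mathcal O_C(k))$.*

### Outline of the proof of (1.1)

As in Castelnuovo's method, we restrict to a plane. The generic plane section of $C$ is a single point of an affine plane, whose residue field $K=\kappa[x,y]$ has degree $d$ over the ground field $\kappa$. Sections of $M(j)$ restrict to a subspace $V_j\subset K$, and $V_{j+1}$ contains $V_j+xV_j+yV_j$. The dimensions of the $V_j$ determine $h^0(M)$ and $h^1(M)$. So we need a lower bound on their growth.

When $M=\mathcal O_C$, the space $V_j$ contains all polynomials of degree at most $j$, and one can use the Hilbert function of the plane section. For general $M$ we have no such description, and we need a bound valid for every subspace of $K$. This is (4.1), the main point of the paper. It says that a subspace which grows by less than $s$ is either very small or nearly all of $K$. For the proof we show that a minimal counterexample has three consecutive equal increments, and from these we construct a plane curve of degree less than $s$ through the point.

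The last step is an analogue, for arbitrary subspaces, of Davis's theorem on plateaux in the $h$-vector of a set of points [Davis85]. Products of subspaces of a field, and the use of a subspace of minimal growth, are familiar from the linear versions of the theorems of Kneser and Vosper, [HLX02], [BSZ17].

The semigroup $\Lambda$ keeps track of the numbers (§3), and §5 translates back to the curve. The examples for (1.1) lie on a smooth surface with a plane section consisting of $s$ lines (§6).

## §2 Notation and conventions

We set $\binom nr=0$ when $n<r$, including when $n$ is negative. We write $n_+=\max(n,0)$.

The integers $s\ge1$ and $d>s(s-1)$ are fixed, and $\varphi$, $B$, $e$ and $\Lambda$ are as in §1.

A **rank one sheaf** on an integral projective curve $C$ is a coherent torsion free sheaf $M$ of rank one. Its **degree** is $\chi(M)-\chi(\mathcal O_C)$. The sheaf $M^\vee=\mathcal Hom(M,\omega_C)$ is again a rank one sheaf. As $\mathcal Ext^1(M,\omega_C)=0$, Serre duality gives $h^i(M^\vee(j))=h^{1-i}(M(-j))$.

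For subspaces $H$ and $V$ of a field, $HV$ denotes the span of all products.

We use one result on plane sections, the generalised trisecant lemma:

**2.1 Lemma ([Laudal78], [GP82]).** *Let $C\subset\mathbb P^3$ be an integral curve of degree $d$, in characteristic zero. If the general plane section of $C$ lies on a plane curve of degree $\sigma\ge 1$, and $d>\sigma^2+1$, then $C$ lies on a surface of degree $\sigma$.*

## §3 The semigroup generated by $s-1$ and $s$

Every integer is uniquely of the form $u(s-1)+vs$, with $0\le u<s$ and $v\in\mathbb Z$. It belongs to $\Lambda$ iff $v\ge0$. Put $\gamma=(s-1)^2-s$. The map $n\mapsto\gamma-n$ replaces $(u,v)$ by $(s-1-u,-1-v)$. So exactly one of $n$ and $\gamma-n$ belongs to $\Lambda$. In particular $\Lambda$ contains every integer greater than $\gamma$, and thus contains $d-1$ and $d$.

**3.1 Definition-Lemma.** *Let*
$$A=\{\alpha\in\Lambda:\alpha-d\notin\Lambda\},\qquad t(n)=\#\{\alpha\in A:\alpha\le n\}.$$
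*Then $A$ has $d$ elements, and contains every element of $\Lambda$ less than $d$. It is preserved by $\alpha\mapsto e+s+1-\alpha$, and*
$$d-t(n+s)=t(e-n).\tag{3.1.1}$$

*Proof.* Since $d\in\Lambda$, the set $A$ consists of the least element of $\Lambda$ in each residue class modulo $d$. This gives the first two claims. Next, $\alpha\in A$ iff both $\alpha$ and $\gamma+d-\alpha$ belong to $\Lambda$, and $\gamma+d=e+s+1$. The resulting involution exchanges the elements greater than $n+s$ with those at most $e-n$. ∎

**3.2 Lemma.** *Let $w=t(n+s)-t(n)$, so that $0\le w\le s$. Then*

1. *$t(n)\ge\binom{w-1}2$, with strict inequality if $n\in\Lambda$;*
2. *$d-t(n+s)\ge\binom{w-1}2$.*

*Proof.* If $w\le2$ the binomial coefficient is zero, and (1) holds because $0\in A$.

Suppose $w\ge3$. The $w$ elements of $A$ in the interval $(n,n+s]$ are distinct modulo $s$, so they have distinct values of $u$. One of them therefore has $u\ge w-1$, and so $n+s\ge(w-1)(s-1)$. As $w\le s$, this gives $n>(w-3)s$. Also $d-1>(w-3)s$.

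The integers $u(s-1)+vs$ with $u,v\ge0$ and $u+v\le w-3$ are distinct, and at most $(w-3)s$. They supply $\binom{w-1}2$ elements of $A$ below $n$. If $n\in\Lambda$, then $\min(n,d-1)$ is a further element of $A$ which is at most $n$. This proves (1).

By (3.1.1), replacing $n$ by $e-n$ does not change $w$. So (2) is (1) applied to $e-n$. ∎

**3.3 Lemma.**

1. *For every integer $m$,*
$$B(m)=\sum_{j\ge0}t(m-js)=\sum_{\alpha\in A}\left(\left\lfloor\frac{m-\alpha}s\right\rfloor+1\right)_+.$$
2. *If $m\in\Lambda$, then $B(m)>B(m-1)$.*
3. *If $d=sb$, then $B(m)-B(e-m)=mb+1-B(e)$.*

*Proof.* Let $m=ks-q$, with $0\le q<s$. Then $\varphi(m)$ is the dimension of the degree $k$ part of $(x_0,x_1^q)/(x_1^s)$, the ideals being taken in $\mathbb C[x_0,\dots,x_3]$. A basis is given by the monomials $x_0^lx_1^ux_2^vx_3^i$ of degree $k$ with $u<s$, and with $u\ge q$ or $l\ge1$.

Fix $(u,v)$ and let $\lambda=u(s-1)+vs$. The number of these monomials is $(k-u-v+1)_+$ if $u\ge q$, and $(k-u-v)_+$ otherwise. In either case it is $(\lfloor(m-\lambda)/s\rfloor+1)_+$. So $\varphi(m)$ counts the pairs $(\lambda,j)$ with $\lambda\in\Lambda$, $j\ge0$ and $\lambda+js\le m$. Since $\Lambda$ is the disjoint union of $A$ and $d+\Lambda$, it follows that $B(m)$ counts those pairs with $\lambda\in A$. This is (1).

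If $m=u(s-1)+vs\in\Lambda$, with $0\le u<s$, then $u(s-1)\in A$. The pair $(u(s-1),v)$ is counted by $B(m)$ but not by $B(m-1)$. This is (2).

Put $n_\alpha=\lfloor(m-\alpha)/s\rfloor+1$. By (1) and the involution of (3.1),
$$B(e-m)=\sum_{\alpha\in A}\left\lfloor\frac{\alpha-m-1}s\right\rfloor_+=\sum_{\alpha\in A}(-n_\alpha)_+.$$
Thus $B(m)-B(e-m)=\sum n_\alpha$. If $d=sb$, then $A$ has $b$ elements in each class modulo $s$. So this sum increases by $b$ when $m$ increases by one. At $m=0$ it is $1-B(e)$. ∎

## §4 Growth of subspaces of a field

*Throughout this section $\kappa$ is an infinite field, and $K=\kappa[x,y]$ is a field extension of degree $d$. We assume that no non-zero polynomial over $\kappa$ of degree less than $s$ vanishes at $(x,y)$.* Subspaces and dimensions are over $\kappa$. Put $H=\kappa+\kappa x+\kappa y$.

A **pair** $(V,V')$ consists of two subspaces of $K$ with $HV\subset V'$. Note that $V\subset V'$. The **width** of the pair is $\dim V'/V$.

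**4.1 Proposition.** *If $(V,V')$ is a pair of width $c<s$, then*
$$\dim V\le\binom c2\qquad\text{or}\qquad\operatorname{codim}V'\le\binom c2.$$

The bound $\binom c2$ is attained by the polynomials of degree at most $c-2$ and $c-1$.

We need a standard consequence of Kronecker's theory of matrix pencils, whose proof is short.

**4.2 Lemma.** *Let $x,y:N\to N'$ be linear maps of finite dimensional $\kappa$-vector spaces. Let $\rho$ be the rank of a general linear combination of $x$ and $y$. Then there is a subspace $E\subset N$ with*
$$\dim N/E+\dim(xE+yE)=\rho.$$

*Proof.* After a change of basis in the pencil, $x$ has rank $\rho$. Over $\kappa[[\tau]]$ the map $x-\tau y$ then has constant rank. So its kernel is a direct summand, which reduces modulo $\tau$ to $\ker x$.

Let $E$ be the span of all coefficients $a_i$ of all series $\sum a_i\tau^i$ in this kernel. Then $\ker x\subset E$. The relations $ya_i=xa_{i+1}$ show that $yE\subset xE$. Thus $\dim(xE+yE)=\dim E-\dim\ker x$, and the result follows. ∎

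*Proof of (4.1).* Take a counterexample $(V,V')$ with $c$ minimal. In particular $V\ne0$ and $V'\ne K$. Set
$$V_{-1}=\{v\in K:Hv\subset V\},\qquad V_0=V,\qquad V_1=V',\qquad V_2=HV',$$
and $N_j=V_j/V_{j-1}$, for $j=0,1,2$. Thus $\dim N_1=c$. Multiplication by $x$ and $y$ gives maps $N_0\to N_1\to N_2$, with $xy=yx$. By construction:

**(4.1.1)** No non-zero element of $N_0$ is killed by both $x$ and $y$, and $N_2=xN_1+yN_1$.

**Claim 1.** *For $j=0,1$, a general combination of $x,y:N_j\to N_{j+1}$ has rank $c$.*

Suppose the rank is $\rho<c$. Choose $E\subset N_j$ as in (4.2). Let $W\subset V_j$ be the inverse image of $E$, and $W'\subset V_{j+1}$ the inverse image of $xE+yE$. Then $W\subset V_j\subset W'$, and $(W,W')$ is a pair of width $\rho$.

If $j=0$, then $\dim W\ge\dim V-\rho$ and $W'\subset V'$. If $j=1$, then $W\supset V$ and $\operatorname{codim}W'\ge\operatorname{codim}V'-\rho$. In either case $\dim W$ and $\operatorname{codim}W'$ both exceed
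$$\binom c2-\rho\ \ge\ \binom{\rho+1}2-\rho=\binom\rho2.$$
So $(W,W')$ is a counterexample of smaller width. This proves the claim.

After a linear change of $x$ and $y$, we may assume that $x:N_0\to N_1$ is surjective and that $x:N_1\to N_2$ is injective.

**Claim 2.** *Both maps are bijective.*

If $n\in N_0$ and $xn=0$, then $x(yn)=y(xn)=0$. So $yn=0$, and $n=0$ by (4.1.1). Also $yN_1=yxN_0\subset xN_1$, so $N_2=xN_1$ by (4.1.1).

**Claim 3.** *$V_0$ contains no non-zero subspace stable under $x$.*

Let $U=\{v:x^iv\in V_0\text{ for all }i\ge0\}$ be the largest such subspace. Since $x$ is injective on $N_0$, we have $U\subset V_{-1}$. So $yU$ is contained in $V_0$. It is stable under $x$, and therefore $yU\subset U$. Thus $U$ is a proper ideal of the field $K$, and $U=0$.

We now construct a polynomial of degree $c$ vanishing at $(x,y)$. Let $X$ be an indeterminate, and for $j=1,2$ put
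$$Q_j=\operatorname{coker}\big(x-X:V_{j-1}[X]\to V_j[X]\big).$$
The formation of $U$ commutes with field extension. So by Claim 3, $x-\xi$ is injective on $V_0\otimes\bar\kappa$ for every $\xi\in\bar\kappa$. Hence $Q_1$ is a free $\kappa[X]$-module of rank $c$.

The inclusion $V_1\subset V_2$, and multiplication by $y$, induce $\kappa[X]$-linear maps $\iota,y:Q_1\to Q_2$. The map $\iota$ is surjective, since $V_2=V_1+xV_1$. It is also injective. Indeed, suppose $p\in V_1[X]$ and $(x-X)p\in V_1[X]$. Then $xp\in V_1[X]$, and so $p\in V_0[X]$, as $x$ is injective on $N_1$.

Thus $\theta=\iota^{-1}y$ is an endomorphism of $Q_1$. Let
$$P(X,Y)=Y^c+p_1(X)Y^{c-1}+\dots+p_c(X)$$
be its characteristic polynomial. Substituting $x$ for $X$ defines a map $Q_1\to K$, under which $X$ and $\theta$ become multiplication by $x$ and $y$. The image contains $V_1\ne0$. By Cayley–Hamilton, $P(x,y)=0$.

It remains to bound the degree of $P$. Let $R\subset\kappa(X)$ be the local ring at $X=\infty$, and put
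$$Q_j^\infty=\operatorname{coker}\big(1-x/X:V_{j-1}\otimes R\to V_j\otimes R\big).$$
Modulo $1/X$ this map is the inclusion. So $Q_j^\infty$ is a free $R$-module with closed fibre $N_j$, and a lattice in $Q_j\otimes_{\kappa[X]}\kappa(X)$. Multiplication by $x$ and by $y$ both carry $Q_1^\infty$ to $Q_2^\infty$, and the first is an isomorphism by Claim 2.

Over $\kappa(X)$ we have $x=X\iota$. So $\theta/X=x^{-1}y$ preserves $Q_1^\infty$. Therefore $p_i/X^i\in R$, that is $\deg p_i\le i$. Thus $P$ is a non-zero polynomial of degree $c<s$ vanishing at $(x,y)$, a contradiction. ∎

In combination with §3 this gives a statement which can be iterated.

**4.3 Corollary.** *If $n\in\Lambda$ and $V\subset K$ has $\dim V\ge t(n)$, then $\dim HV\ge t(n+s)$.*

*Proof.* We may assume $\dim V=t(n)$. Let $w=t(n+s)-t(n)$, and suppose $\dim HV<t(n+s)$. Then $(V,HV)$ has width $c\le w-1<s$. By (3.2), both $\dim V$ and $\operatorname{codim}HV$ exceed $\binom{w-1}2\ge\binom c2$. This contradicts (4.1). ∎

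## §5 The generic plane section

*Throughout this section $C$ and $M$ are as in the first part of (1.1).*

Let $\kappa$ be the function field of the dual projective space, $\Pi\subset\mathbb P^3_\kappa$ the generic plane, and $Z=C_\kappa\cap\Pi$. Then $Z$ is the generic fibre of the incidence variety $\{(p,\Pi):p\in C\cap\Pi\}$ over the dual space. The incidence variety is a $\mathbb P^2$-bundle over $C$, and so is integral. Hence $Z=\operatorname{Spec}K$, for a field $K$ of degree $d$ over $\kappa$, and $Z$ lies over the generic point of $C$.

Choose a linear form on $\mathbb P^3$ which is not identically zero on $C$. It does not vanish at $Z$. Use it to define the line at infinity in $\Pi$, and to trivialise $\mathcal O_Z(1)$. In affine coordinates on $\Pi$ we then have $K=\kappa[x,y]$.

The point $Z$ lies on no plane curve of degree less than $s$. Otherwise $s\ge2$, and the general plane section of $C$ lies on a curve of degree $s-1$. As $d>s(s-1)\ge(s-1)^2+1$, (2.1) would place $C$ on a surface of degree $s-1$. So §4 applies to $K$.

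**5.1 Definition-Lemma.** *Put $f_M(j)=h^0(M(j))-h^0(M(j-1))$. Then $0\le f_M(j)\le d$, and*
$$h^0(M(i))=\sum_{j\le i}f_M(j),\qquad h^1(M(i))=\sum_{j>i}\big(d-f_M(j)\big).\tag{5.1.1}$$
*If $n\in\Lambda$ and $f_M(j)\ge t(n)$, then $f_M(j+1)\ge t(n+s)$.*

*Proof.* The sheaf $M_\kappa$ is invertible near $Z$. Fix an isomorphism $M_\kappa|_Z\cong K$. We have exact sequences
$$0\to M_\kappa(j-1)\to M_\kappa(j)\to\mathcal O_Z\to0.$$
Let $V_j\subset K$ be the image of $H^0(M_\kappa(j))$. Then $\dim V_j=f_M(j)$. Multiplying sections by linear forms shows that $HV_j\subset V_{j+1}$. So the last claim follows from (4.3).

The formulae (5.1.1) hold because $h^0(M(j))=0$ for $j\ll0$, $h^1(M(j))=0$ for $j\gg0$, and $\chi(M(j))-\chi(M(j-1))=d$. ∎

**5.2 Proposition.** *Suppose $h^0(M)>B(m-1)$. Then $h^1(M)\le B(e-m)$. If equality holds, then $f_M(j)=t(m+js)$ for all $j\ge1$.*

*Proof.* By (5.1.1) and (3.3), there is an $i\le0$ with $f_M(i)>t(m-1+is)$. Since $1\le f_M(i)\le d$, there is an $\alpha\in A$ with $t(\alpha)=f_M(i)$. Necessarily $\alpha\ge m+is$.

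The integers $\alpha,\alpha+s,\alpha+2s,\dots$ all belong to $\Lambda$. Applying (5.1) repeatedly, we find that for $j\ge i$,
$$f_M(j)\ \ge\ t\big(\alpha+(j-i)s\big)\ \ge\ t(m+js).$$
By (5.1.1) and (3.1.1),
$$h^1(M)\le\sum_{j\ge1}\big(d-t(m+js)\big)=\sum_{j\ge0}t(e-m-js)=B(e-m).$$
Equality forces equality in every term. ∎

At a corner of the region in (1.1), the cohomology of all twists of $M$ is determined:

**5.3 Proposition.** *Suppose $m$ and $e-m$ belong to $\Lambda$, and that $h^0(M)\ge B(m)$ and $h^1(M)\ge B(e-m)$. Then for every integer $i$,*
$$h^0(M(i))=B(m+is),\qquad h^1(M(i))=B(e-m-is).$$

*Proof.* By (3.3), $h^0(M)>B(m-1)$. So equality holds in (5.2), and $f_M(j)=t(m+js)$ for $j\ge1$.

The same argument applies to $M^\vee$ and $e-m$. By duality, $f_{M^\vee}(j)=d-f_M(1-j)$. So for $j\ge1$,
$$f_M(1-j)=d-t(e-m+js)=t\big(m+(1-j)s\big).$$
Thus $f_M(j)=t(m+js)$ for all $j$. Now sum, using (5.1.1) and (3.1.1). ∎

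## §6 Curves on which the bound is attained

Let $S\subset\mathbb P^3$ be the smooth surface
$$F=x_0^s-x_1^s+x_2^s-x_3^s=0.$$
The plane $\ell=x_2-x_3=0$ cuts out $s$ distinct lines $L_1,\dots,L_s$. Their sum is the hyperplane class $h$.

Call a divisor class on $S$ **standard** if it has the form $kh-Q$, where $Q$ is a sum of $q<s$ distinct lines $L_i$. Its degree is $ks-q$. For $m=ks-q$, with $0\le q<s$, put
$$E_m=kh-(L_1+\dots+L_q).$$

**6.1 Lemma.**

1. *A standard class of degree $m$ has $h^0=\varphi(m)$.*
2. *For all integers $m,n,j$, the class $E_m-E_n+jh$ is standard.*
3. *$E_d$ is very ample.*

*Proof.* The ideal of $Q$ in $\mathbb P^3$ is $(\ell,P)$, for a form $P$ of degree $q$ (with $P=1$ if $q=0$). Since $S$ is projectively normal, $H^0(kh-Q)$ is the degree $k$ part of $(\ell,P)/(F)$. This has dimension $\varphi(ks-q)$, which gives (1).

Up to multiples of $h$, the class $E_m-E_n$ is plus or minus a sum of fewer than $s$ distinct lines. A non-empty sum of lines is $h$ minus the sum of the remaining ones. This gives (2).

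Write $d=bs-q$, with $0\le q<s$. Then $b\ge s$. If $q=0$, then $E_d=bh$ is very ample. Otherwise the ideal of $L_1+\dots+L_q$ is generated in degrees at most $q\le b-1$. So $E_d-h$ is basepoint free, which gives (3). ∎

**6.2 Proposition.** *Let $C\in|E_d|$ be general. Then $C$ is a smooth irreducible curve of degree $d$, lying on no surface of degree less than $s$. For every $m$, the line bundle $M_m=\mathcal O_C(E_m)$ satisfies*
$$h^0(M_m)\ge B(m),\qquad h^1(M_m)\ge B(e-m).$$
*If $s$ divides $d$, then $C$ is a complete intersection of type $(s,d/s)$.*

*Proof.* By Bertini's theorem $C$ is smooth and irreducible. A surface of degree less than $s$ meets $S$ in a curve of degree at most $s(s-1)<d$, and so cannot contain $C$. If $d=sb$, then $E_d=bh$, and $C$ is cut out on $S$ by a surface of degree $b$.

Restricting sections to $C$, and using (6.1),
$$h^0(M_m)\ge h^0(E_m)-h^0(E_m-E_d)=\varphi(m)-\varphi(m-d)=B(m).$$
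By adjunction, $\omega_C\otimes M_m^{-1}$ is the restriction of $E'=(s-4)h+E_d-E_m$. The classes $E'$ and $E'-E_d$ are standard, of degrees $e-m$ and $e-m-d$. So in the same way $h^1(M_m)\ge B(e-m)$. ∎

## §7 Proof of (1.1) and its consequences

*Proof of (1.1).* For the first part, note that $B$ is unbounded. If $h^0(M)=0$, take any sufficiently negative $m$. Otherwise let $m$ be the least integer with $B(m)\ge h^0(M)$, and apply (5.2).

For the second part take $C$ and $M_m$ as in (6.2). If a line bundle has $h^0>0$, subtracting a general point lowers $h^0$ by one and preserves $h^1$. If it has $h^1>0$, adding a general point lowers $h^1$ by one and preserves $h^0$. So starting from $M_m$ we reach every pair $(p,p')$ in the statement. ∎

For a complete intersection of type $(a,b)$ we have $e=a(a+b-4)$ and $\omega_C=\mathcal O_C(a+b-4)$. The Koszul complex shows that every section of $\mathcal O_C(j)$ comes from a form of degree $j$, and that $h^0(\mathcal O_C(j))=B(ja)$. In particular $p_a(C)=B(e)$. So by (3.3), a rank one sheaf $M$ of degree $mb-r$ has
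$$\chi(M)=B(m)-B(e-m)-r.\tag{7.1}$$

*Proof of (1.2).* If $h^0(M)>B(m-1)$, then $h^1(M)\le B(e-m)$ by (5.2). Hence $h^0(M)\le B(m)-r$ by (7.1).

On the curve of (6.2), $M_m$ has degree $mb$. Subtract $r$ points from $M_m$, or add $b-r$ points to $M_{m-1}$. We obtain line bundles of degree $mb-r$ with at least $B(m)-r$ and $B(m-1)$ sections respectively. ∎

*Proof of (1.3).* Let $L=M(-k)$. By (5.3), $h^0(L)=1$ and $h^1(L)=B(e)$. A non-zero section gives an injection $\mathcal O_C\to L$, whose cokernel has length
$$\chi(L)-\chi(\mathcal O_C)=p_a(C)-B(e).$$
But $p_a(C)\le B(e)$, by (5.2) applied to $\mathcal O_C$ with $m=0$. So $p_a(C)=B(e)$ and $L\cong\mathcal O_C$. ∎

*Proof of (1.4).* For $0\le q<a$, the integer $ka-q$ belongs to $\Lambda$ iff $k\ge q$. If $q=0$, then $e-m=(a+b-4-k)a$. If $q>0$, then $e-m=(a+b-3-k)a-(a-q)$. So the conditions on $k$ say exactly that $m$ and $e-m$ belong to $\Lambda$. By (7.1), $h^1(M)=B(e-m)$. The first case is now (1.3).

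Suppose $q>0$, and let $L=M(-k)$, which has degree $-qb$. By (5.3),
$$h^1(L\otimes\omega_C)=B(q)>0.$$
By duality there is a non-zero map $L\to\mathcal O_C$. Thus $L\cong\mathcal I_{D/C}$, for a subscheme $D$ of length $qb$.

Again by (5.3), $h^0(L(1))=B(a-q)>0$. So $D$ lies in a plane $\Pi_0$. This plane does not contain $C$, as $a\ge2$. The Hilbert function of $D$ is
$$B(ja)-B(ja-q)=\binom{j+2}2-\binom{j-q+2}2-\binom{j-b+2}2+\binom{j-b-q+2}2.$$
Since $q<b$, the ideal of $D$ in $\Pi_0$ contains a non-zero form $P$ of degree $q$. It agrees with $(P)$ in degrees less than $b$, and in degree $b$ it contains $(P)$ with codimension one.

Let $F$ and $G$ be equations of $C$, of degrees $a$ and $b$. Both vanish on $D$. If $a<b$, it follows that $P$ divides $F|_{\Pi_0}$. If $a=b$, the same holds after a change of basis in the pencil spanned by $F$ and $G$. So the plane curve $Q=\{P=0\}$ lies on the surface $\{F=0\}$. Finally $Q\cap C=Q\cap\{G=0\}$ is finite, has length $qb$, and contains $D$. Hence it equals $D$. ∎

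**7.2 Remark.** The upper bounds use characteristic zero only through (2.1). For a complete intersection (2.1) is unnecessary, since the plane section is again a complete intersection of type $(a,b)$. So (1.4), and the inequality in (1.2), hold over any algebraically closed field.
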